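\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\def\zz{\mathbb{Z}}
\def\eps{\varepsilon}
\def\st{{*}}

\begin{document}

\title[Conflict-Avoiding Codes of All Odd Lengths]{Optimal Conflict-Avoiding Codes of Weight Three for All Odd Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The maximal size of a conflict-avoiding code of weight $3$ is known for every even length, but only for special odd lengths. In this article we determine it for every odd length. The problem is translated into a matching problem for the orbits of the group generated by $-1$ and $2$. Nonzero cyclotomic numbers solve it for primes, and an induction on prime divisors solves it for composite lengths. Powers of Wieferich primes are included.
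\end{abstract}

\maketitle

\section{Introduction}

Conflict-avoiding codes schedule the users of a collision channel without feedback. For ${\bf x}\subseteq\zz_n$, let $\Delta({\bf x})$ be the set of differences of distinct elements of ${\bf x}$. A {\it conflict-avoiding code} (CAC) of length $n$ and weight $3$ is a family of $3$-subsets ${\bf x}$ of $\zz_n$, the {\it codewords}, for which the sets $\Delta({\bf x})$ are pairwise disjoint. The basic problem is to find the largest size $M(n)$ of such a code. For even $n$ this was done in \cite{LT,JMJTT,MFU,FLM}. From now on $n$ is odd.

Let $n_1$ and $n_2$ be the largest divisors of $n$ modulo which $2$ and $-2$, respectively, have odd multiplicative order. They are coprime. Put
$$O(n)=\sum_{i=1}^{2}\ \sum_{1<d\mid n_i}\left[\zz_d^\times:\langle-1,2\rangle\right],$$
and let $\eps(n)$ be $1$ if $3\mid n$ and $0$ otherwise. The largest code made of {\it equi-difference} codewords $\{0,a,2a\}$ has size $M^e(n)=\frac14(n-1-2O(n))+\eps(n)$, and Fu, Lo and Shum \cite{FLS} proved
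\begin{equation}\label{bound}
M^e(n)\le M(n)\le M^e(n)+\left\lfloor\frac{O(n)-\eps(n)}{3}\right\rfloor.
\end{equation}
They reduced the length $n$ to $n_1n_2$. They also reduced $p^k$ to $p$ when the prime $p$ is non-Wieferich, that is, $2^{p-1}\not\equiv1\pmod{p^2}$, and conjectured that the upper bound is attained for such primes $p$.

For a prime $p$, put $L=\langle-1,2\rangle$ and $\ell=[\zz_p^\times:L]$. Given a primitive root $\gamma$, the {\it cyclotomic numbers} are $A(i,j)=|(1+\gamma^iL)\cap\gamma^jL|$. Ma, Zhao and Shen \cite{MZS} conjectured, in an equivalent form, that if $\ell\ge3$ then $A(i,2i)\ne0$ for some $i$ prime to $\ell$. This implies the conjecture of \cite{FLS}, and they checked it for $p\le2^{30}$. Hsia, Li and Sun proved it when $\ell$ is prime \cite{HLS1}, and when $p$ exceeds roughly $4^{\omega(\ell)}\ell^2$ \cite{HLS2}, where $\omega(\ell)$ counts the prime divisors of $\ell$. For composite lengths, Han, Wang, Shan and Tian \cite{HWST} recently found $M(n)$ whenever $O(n)\le4$.

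Our main result has no hypothesis on $\ell$, on $O(n)$ or on the factorization of $n$.

\begin{thmA}\label{thmA}
For every odd $n$,
$$M(n)=\frac{n-1-2O(n)}{4}+\eps(n)+t(n_1)+t(n_2),$$
where
$$t(m)=\begin{cases}k\lfloor O(p)/3\rfloor&\text{if $m=p^k$ for a non-Wieferich prime $p$,}\\ \lfloor(O(m)-\eps(m))/3\rfloor&\text{otherwise.}\end{cases}$$
\end{thmA}

Together with the even case, this settles the weight $3$. For example, let $n=99$, so that $n_1=1$ and $n_2=99$. There are $O(99)=7$ nonzero orbits of $\langle-1,2\rangle$, represented by $1,10,11,3,15,18,33$. The codewords $\{0,1,11\}$, $\{0,3,18\}$ and $\{0,33,66\}$ use one pair $\pm a$ from each orbit. The remaining differences give $21$ equi-difference codewords, and $M(99)=24$.

The arithmetic input is the first assertion of the next theorem, which for prime $\ell$ is the theorem of \cite{HLS1}. The second assertion is not needed for Theorem~\ref{thmA}.

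\begin{thmA}\label{thmB}
Let $p$ be an odd prime with $\ell\ge3$. Then $A(i,2i)\ne0$ for some $i$ with $\ell\nmid2i$. One can take $i$ prime to $\ell$ if the least prime divisor $q$ of $\ell$ satisfies $q>48\,\omega(\ell)$ and $p-1>864\,\omega(\ell)^3\ell^2/q$.
\end{thmA}

In Section~\ref{sec2} we deduce Theorem~\ref{thmA} from a statement about matchings. That statement is proved for primes in Section~\ref{sec3}, along with Theorem~\ref{thmB}, for prime powers in Section~\ref{sec4}, and in general in Section~\ref{sec5}. We close with a remark on what remains open.

\section{Preliminaries}\label{sec2}

A congruence without a modulus is taken modulo $3$. The {\it order} of a residue or of a vertex is its additive order.

Call an odd integer $m$ {\it pure} if $\theta=2$ or $\theta=-2$ has odd multiplicative order modulo $m$. We use the same $\theta$ for all divisors of $m$. Note that $5\nmid m$. For $s\ge1$ let $\Theta_s=\langle\theta^s\rangle\le\zz_m^\times$. As $|\Theta_s|$ is odd, $1+\lambda$ is a unit for every $\lambda\in\Theta_s$.

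The orbits of a group of units form a hypergraph, in which three distinct orbits are an {\it edge} if they have representatives in arithmetic progression. We name orbits by their representatives and put
$$F_s(m)=\zz_m/\Theta_s,\qquad V_s(m)=(\zz_m\setminus\{0\})/{\pm\Theta_s}.$$
Thus $|V_1(m)|=O(m)$. Multiplication by a unit, called {\it rescaling}, is an automorphism, and it can take a vertex to any other vertex of the same order.

A {\it leave} is the set of vertices missed by a matching, that is, by a family of disjoint edges. Its size is congruent to the number of vertices. A vertex $w$ of $V_s(m)$ splits into a {\it pair} $\pm w$ of vertices of $F_s(m)$, and $\{-w,0,w\}$ is an edge. We call $R\subseteq V_s(m)$ a {\it weak leave} if $\{0\}\cup\pm R$ is a leave of $F_s(m)$. An edge of $V_s(m)$ splits into two disjoint edges, so every leave is a weak leave.

\begin{thm}\label{match}
Let $m$ be pure and not of the form $p^k$ with $k\ge2$ and $p$ a non-Wieferich prime. Then $V_1(m)$, with the vertex of order $3$ deleted if $3\mid m$, has a leave of size at most $2$.
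\end{thm}

The construction and the count below follow \cite{FLS}. The added point is the separation of $n_1$ from $n_2$, of which special cases appear in \cite{HWST}.

\begin{proof}[Proof of Theorem~\ref{thmA} from Theorem~\ref{match}]
Let $[a]$ be the orbit of $a\in\zz_n\setminus\{0\}$ under $\langle-1,2\rangle$. Doubling permutes its pairs $\pm b$ cyclically. If $a$ has order $d$, the number of pairs is the least $j\ge1$ with $2^j\equiv\pm1\pmod d$, and this is odd exactly when $d$ is pure. So, viewing $\zz_{n_i}$ as a subgroup of $\zz_n$, the {\it odd} orbits are the vertices of $V_1(n_1)$ and $V_1(n_2)$.

Each $V_1(n_i)$ has a matching of $t(n_i)$ edges avoiding the vertex of order $3$. This is Theorem~\ref{match} unless $n_i=p^k$ with $p$ non-Wieferich. In that case $\theta^{p-1}$ generates $1+p\zz_{p^k}$, so the vertices of each order carry a copy of $V_1(p)$, and we apply the theorem $k$ times. Every edge can be written as $\{[a],[b],[c]\}$ with $a+b+c=0$, and gives the codeword $\{0,a,a+b\}$. An orbit with $j$ pairs gives $\lfloor j/2\rfloor$ equi-difference codewords, which can avoid one given pair if $j$ is odd. Adding $\{0,n/3,2n/3\}$ when $3\mid n$, we obtain a code of the stated size.

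Conversely, take an optimal code. If $3\mid n$, we may assume that it contains $\{0,n/3,2n/3\}$, since this word conflicts with at most one codeword. Let $N_3$ codewords have six differences, and let $N_1$ pairs $\pm a$ be unused. Counting pairs gives
$$2M(n)=\tfrac12(n-1)+\eps(n)-N_1-N_3.$$
A codeword with four differences uses two pairs of one orbit. Hence, in the $\mathbb F_2$-vector space with the orbits as a basis, the sum of the odd orbits of order other than $3$ equals a sum of $N_1$ terms $[a]$ and $N_3$ terms $[a]+[b]+[c]$ with $a+b+c=0$.

We apply two linear maps to this identity. The first sends $[a]$ to the orbit of the $\zz_{n_1}$-component of $a$, and to $0$ if that component vanishes. The second fixes the orbits in $\zz_{n_2}$ and kills the others. Each map sends a term to a term or to $0$. A term involving an element of $\zz_{n_2}$ is killed by the first map, because its other two elements, if any, have opposite $\zz_{n_1}$-components. Every other term is killed by the second map.

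It therefore suffices to show, for $m=n_1,n_2$, that the sum of the $O'=O(m)-\eps(m)$ relevant vertices of $V_1(m)$ requires $N\ge O'-2t(m)$ terms. Each term has weight $1$ or $3$. So $N\equiv O'\pmod2$ and $3N\ge O'$, whence $N\ge O'-2\lfloor O'/3\rfloor$. Finally let $m=p^k$ with $p$ non-Wieferich. If $a+b+c=0$ and $c$ has smaller order than $a$, then $b\in-a(1+p\zz_m)$ and $[a]=[b]$. Thus each term is supported on vertices of a single order, and we apply the same count to each order separately.
\end{proof}

\section{Cyclotomic Numbers and Prime Lengths}\label{sec3}

The next proof uses the count of squares from \cite{HLS1} and the bound on $A(0,0)$ from \cite{BHKM}. We need them for arbitrary subgroups, so we include short proofs.

\begin{lem}\label{cyc}
Let $H\le\zz_p^\times$ contain $-1$ and $2$ and have index at least $3$. There are at least $|H|/2$ elements $x$ with $x(1-x)\in H$, and one of them satisfies $x^2\notin H$.
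\end{lem}

\begin{proof}
Let $h=|H|$, let $N$ be the number of such $x$, and let $S$ be the set of $a\in H\setminus\{1\}$ for which $1-a$ is a square. From $4x(1-x)=1-(2x-1)^2$ we get $N=2|S|+1$. For each of the $h/2-1$ pairs $\pm a\ne\pm1$ in $H$, one of $a,-a,a^2$ lies in $S$. An element of $S$ serves at most two pairs, so $N\ge h/2$.

For a proper subgroup $K\ni-1$ with $k$ elements, let $\alpha(K)$ count the $x\in K$ with $1-x\in K$. The polynomial $X^{k+1}+(1-X)^{k+1}-1$ has degree $k$, vanishes at $0$ and $1$, and has a multiple root at each such $x$. Hence $\alpha(K)\le k/2-1$.

Suppose that $x^2\in H$ for all $N$ solutions. Then $N=\alpha(H)+\beta$, where $\beta$ counts the $x$ with $x^h=(1-x)^h=-1$. Since $N>\alpha(H)$, we have $\beta>0$. So the index of $H$ is even and $H$ consists of squares. This gives $|S|\ge\alpha(H)$, and so $\beta>\alpha(H)$. The group $K=\{x:x^2\in H\}$ is proper and has $2h$ elements. The substitutions $x\mapsto1/x$ and $x\mapsto1-x$ show that $(x^h,(1-x)^h)$ takes the values $(-1,-1)$, $(-1,1)$ and $(1,-1)$ equally often. Thus $\alpha(K)=\alpha(H)+3\beta>2N\ge h$, a contradiction.
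\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
If $x(1-x)\in L$ and $x\in\gamma^iL$, then $1-\frac1{1-x}=\frac{-x}{1-x}$ shows that $A(i,2i)\ne0$. So Lemma~\ref{cyc} gives the first assertion.

For the second, we use the genus $0$ case of \cite[Theorem~2]{CZ}. Let $f,g\in\zz_p(X)$ be multiplicatively independent modulo constants, with nonzero derivatives and with $\chi+2$ distinct zeros and poles in all. Then $f-1$ and $g-1$ have at most $\max\{3(2\chi D)^{1/3},12D/p\}$ common zeros, where $D=\deg f\deg g$. Take $h=|L|$, $f=(X(1-X))^h$ and $g=X^{(p-1)/r}$ for a prime $r\mid\ell$, so that $\chi=1$. The number of solutions of $x(1-x)\in L$ that are $r$-th powers is at most
$$\max\{3(4h^2\ell/r)^{1/3},\,24h/r\}<\frac{h}{2\omega(\ell)}.$$
By Lemma~\ref{cyc}, some solution generates $\zz_p^\times/L$.
\end{proof}

A {\it cycle} is a cyclic sequence of at least three distinct vertices in which any three consecutive ones form an edge. An arc of a cycle can be covered by disjoint edges if its length is divisible by $3$. We call the hypergraph $\zz_p^\times/H$ {\it good} if it has a leave of size at most $1$, or a leave of size $2$ contained in an edge.

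\begin{lem}\label{ext}
Let $H\le K\le\zz_p^\times$, where $K/H$ is generated by $x$ and has $r\ge3$ elements. Assume that $\{1,x,x^2\}$ is an edge of $\zz_p^\times/H$. If $\zz_p^\times/K$ is good or has two vertices, then $\zz_p^\times/H$ is good.
\end{lem}

\begin{proof}
Each coset of $K/H$ is a cycle, so we may assume $r\equiv j\in\{1,2\}$.

Let $\zz_p^\times/K$ be good. Lift each edge of its matching to one edge $e$ if $j=1$, and to two edges $e,xe$ if $j=2$. The cycles met by these edges can then be covered completely. If at most one cycle remains, we are done. Otherwise two cycles remain, and some edge $e$ meets them and a third cycle. If $j=1$, leave the vertices of $e$ in these two cycles. If $j=2$, use also $x^ie$ and $x^{i+1}e$, with $i$ chosen so that the lifted edges cover four consecutive vertices of the third cycle. Only one vertex is left.

Now let $K$ be the group of squares, and let $\psi$ be the quadratic character. The number of $u\in K$ with $\psi((1+u)/2)=-1$ is
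$$\frac14\sum_{u\ne0,-1}(1+\psi(u))(1-\psi(2+2u))=\frac{p-2-\psi(-1)+2\psi(2)}4\ge\frac{p-5}4.$$
None of them is $1$, and $|H|-1\le(p-7)/6$. So one of them lies in $x^dH$ with $0<d<r$, and $e=\{1,u,(1+u)/2\}$ is an edge. If $j=1$, leave $1$ and $(1+u)/2$. If $j=2$ and $d\equiv1$, use $e$; the remaining arcs have lengths $d-1$, $r-d-1$, $r-1$. If $j=2$ and $d\not\equiv1$, use $e$ and $xe$; the lengths are $d-2$, $r-d-2$, $r-2$. In both cases one vertex is left.
\end{proof}

For a pure prime $p$, put $g=[L:\pm\Theta_s]$. Then $g$ is odd and $|V_s(p)|=g\ell$.

\begin{prop}\label{good}
If $p$ is a pure prime, then $V_s(p)$ is good and $|V_s(p)|\ne2$.
\end{prop}

\begin{proof}
By Lemma~\ref{cyc}, the progression $x,\frac12,1-x$, Lemma~\ref{ext} and induction on the index, $\zz_p^\times/H$ is good for every $H\supseteq L$ of index other than $2$. If $\ell$ is even, then $-1$ and $2$ are squares, so $8\mid p-1$. As $4\nmid|L|$, we get $4\mid\ell$. Thus $\ell\ne2$, and $V_1(p)$ is good. If $g>1$, apply Lemma~\ref{ext} with $x=2$, using the progression $-2,1,4$.
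\end{proof}

We call $V_s(p)$ {\it exceptional} if $g=1$ and $\ell\equiv1$. Three supplements will be needed.

\begin{lem}\label{supp}
Let $p\ge7$ be a pure prime.
\begin{enumerate}
\item[(i)] There are $u,u'\in\zz_p^\times$, independent of $s$, such that every nonexceptional $V_s(p)$ has a leave of size at most $4$ containing $u$ and $u'$ as distinct vertices.
\item[(ii)] If $\ell\equiv1$ and $g\equiv2$, then $F_s(p)$ has a leave $\{0,w\}$ with $w\ne0$.
\item[(iii)] If $|V_s(p)|=3$, then $F_s(p)$ has an edge $\{1,-1,w\}$ with $w\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Over each vertex of $V_1(p)$ lie $g$ vertices, forming a cycle if $g>1$. If $e$ lifts an edge of $V_1(p)$, the edges $2^ie$ partition the vertices over that edge. So matchings lift. If $\ell\equiv1$, leave the cycle over $1$ and take $u=1$, $u'=2$. If $\ell\equiv0$, take $u,u'$ from a progression representing an edge of a perfect matching, and leave its lift. If $\ell\equiv2$, let $u,u'$ be two terms of a progression $e$ representing an edge of $V_1(p)$, such that $\{u,u'\}$ is a leave. If $3\nmid g$, we can leave one or two vertices over each of $u,u'$, including these. If $3\mid g$, the edges $2^ie$ extend to a perfect matching, and we leave $e$.

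For (ii) and (iii), let $\Theta\le\zz_p^\times$ have odd size and put $H=\pm\Theta$. Suppose that no edge of $\zz_p^\times/\Theta$ contains $1$ and $-1$. For $1\ne\lambda\in\Theta$, the progression $1,(1-\lambda)/2,-\lambda$ gives $1-\lambda\in2H$. Then $1+\lambda=(1-\lambda^2)/(1-\lambda)\in H$. Hence
\begin{equation}\label{closed}
1+H\subseteq H\cup2H\cup\{0\}.
\end{equation}

(ii) As $2g\ell\equiv1$, it suffices to show that $\zz_p^\times/\Theta_s$ is good. Apply Lemma~\ref{ext} with $x=-2$ and $K=\langle-2\rangle$. If $\theta=2$, then $K=L$. If $\theta=-2$ and $\ell=1$, then $K$ has index $2$. If $\theta=-2$ and $\ell>1$, then $\{1,-1\}$ is a leave of $\zz_p^\times/K$. It lies in an edge, since \eqref{closed} for $H=L$ would force $L\cup\{0\}=\zz_p$.

(iii) For $p=7$ use $-1,1,3$. For $p>7$, write $4p=a^2+27b^2$ with $a\equiv1$, and note that $H=\pm\Theta_s$ is the group of cubes. By \cite[Section~358]{Gau}, $1+H$ meets the two nontrivial cosets of $H$ in $(2p-4-a\pm9b)/18$ elements. These numbers are positive, since $|a\pm9b|\le4\sqrt p$. So \eqref{closed} fails.
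\end{proof}

\section{Prime Power Lengths}\label{sec4}

Let $p$ be a pure prime. The vertices of order $p^i$ form {\it layer} $i$ of $V_s(p^a)$, and layer $a$ is the {\it top} layer. We call $V_s(p^a)$ {\it regular} if $\Theta_s\supseteq1+p\zz_{p^a}$. This holds if $a=1$, or if $s=1$ and $p$ is non-Wieferich. It fails for every $s$ if $a\ge2$ and $p$ is Wieferich.

In the regular case each layer carries a copy of $V_s(p)$. Moreover, if $c$ has smaller order than $b$, the progression $b,c,2c-b$ shows that $\{b,-b,c\}$ is an edge of $F_s(p^a)$. In this case we call three vertices of $V_s(p^a)$ a {\it virtual edge} if one is in a lower layer than each of the others. Their three pairs split into two edges, so a virtual edge may be deleted from a weak leave.

In the irregular case, adjacent layers are joined by true edges.

\begin{lem}\label{irr}
Let $p\ge7$, let $V_s(p^a)$ be irregular and let $i\ge2$. Add to layer $i$ any $e\le2$ vertices of layer $i-1$. The resulting hypergraph has a leave of size at most $3$ that lies in layer $i$, contains any prescribed vertex of that layer, and is an edge if its size is $3$.
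\end{lem}

\begin{proof}
We may assume $i=a$. Let $r\ge7$ be the index of $\Theta_s\cap(1+p\zz_{p^a})$ in $1+p\zz_{p^a}$, and let $r\equiv j\in\{1,2\}$. Over each vertex of $V_s(p)$ lies a {\it block} of $r$ top vertices $x+pz$, $z\in\zz_r$, where $x$ is a chosen representative. Progressions in $z$ are edges. A given lower vertex has the form $pd/2$ with $d$ a unit, and it forms an edge with any two vertices of a block whose coordinates $z$ differ by $d$. Scaling $z$, we may assume that $d=1$ for the first given vertex.

By Proposition~\ref{good}, some family of edges of $V_s(p)$ covers one vertex, the {\it root}, at most twice and all others exactly once. Choose representatives that are in progression along these edges. This is possible because the edges are disjoint, except that two may share the root. Each edge then lifts at every value of $z$. Lifting it at $j$ consecutive values leaves arcs of length divisible by $3$.

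If $e\le1$, lift all the edges in this way. In the root block, put the lifts side by side, followed by the two vertices needed for the given vertex. This takes at most $6$ places, and the remaining arc leaves at most two vertices.

Let $e=2$. Omit one edge at the root, if there is one, and lift the others. One, two or three blocks remain. If $j=2$ and at least two remain, use one block for each given vertex. A block is a cycle for every unit step, so these two are covered completely, and a third block leaves two vertices.

Otherwise use one block for both given vertices, and let any other remaining block leave one vertex. Up to sign, the second difference $d$ satisfies $r/2<d<r$. Use $\{0,d\}$ for it, leaving arcs of lengths $d-1$ and $r-d-1$. If one length is $\equiv2$, take two consecutive vertices from the end of that arc. If both are $\equiv0$, do so in the longer arc. The block then leaves $j-1$ vertices. In the remaining case both lengths are $\equiv1$, so $j=1$ and $d\equiv2$. If $d\ge8$, take $\{1,2\}$ and use the edges $\{-1,3,7\}$ and $\{4,5,6\}$. Otherwise $(r,d)=(7,5)$; take $\{2,3\}$ and use the edge $\{4,6,1\}$. In both cases the block can be covered completely.

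Thus at most two vertices are left. If none is left, remove from the matching an edge inside the top layer. Finally, multiplying all representatives by a unit $\mu$ preserves the construction. It replaces a missed vertex $x+pz$ by $\mu x+pz$, which can be any top vertex.
\end{proof}

\begin{cor}\label{irrcor}
Let $p\ge7$ and let $V_s(p^a)$ be irregular. Prescribe one top vertex and at most one vertex in each other layer. Some leave consists of these vertices and at most two more top vertices. If there are two more, the three top vertices form an edge.
\end{cor}

\begin{proof}
Treat the layers in increasing order, using Proposition~\ref{good} for layer $1$ and Lemma~\ref{irr} afterwards. Keep the prescribed vertex of a layer and pass the other missed vertices to the next layer. If nothing is prescribed and three vertices are missed, use them as an edge instead.
\end{proof}

The induction in Section~\ref{sec5} needs leaves whose positions do not depend on $s$. For pure $m>1$ with $3\nmid m$, define the {\it frame} $x,y,u,u'\in\zz_m$ as follows.
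\begin{enumerate}
\item[(F1)] If $m=p$, then $x=y=1$, and $u,u'$ are as in Lemma~\ref{supp}(i).
\item[(F2)] If $m=p^2$, then $x=u=1$ and $y=u'=p$.
\item[(F3)] If $m=p^a$ with $a\ge3$, then $x=1$, $y=u=p$ and $u'=p^2$.
\item[(F4)] Otherwise, $x$ and $y$ are the primitive idempotents of $\zz_m$ belonging to the largest and the second largest prime divisor, and $u=x+y$, $u'=x-y$.
\end{enumerate}
The letters $X,Y,U,U'$ stand for any vertex with the order of $x,y,u,u'$, respectively. The letter $W$ stands for two vertices $\mu u,\mu u'$ with $\mu$ a unit, and $\st$ for any vertex. A word in these letters is a {\it pattern}, and describes a disjoint union. We call $V_s(m)$ {\it flexible} if it has a leave of each pattern listed for its size in
$$\begin{array}{c|c|c}
|V_s(m)|\equiv0&|V_s(m)|\equiv1&|V_s(m)|\equiv2\\ \hline
\varnothing,\ XW,\ XY\st&X,\ Y,\ XW\st&W,\ XY
\end{array}$$
where, for (F3) and (F4), the leave of pattern $XW$ is required to be $\{x,u,u'\}$ itself. {\it Weakly flexible} is defined in the same way with weak leaves. The patterns $\st$, $X\st$, $Y\st$ and $W\st$ are implied by those listed.

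\begin{prop}\label{one}
Let $p\ge7$ be a pure prime. Then $V_s(p)$ is flexible, except that it may lack $XW\st$ if it is exceptional. For $a\ge2$, $V_s(p^a)$ is weakly flexible, and it is flexible if it is irregular.
\end{prop}

\begin{proof}
For $a=1$ use Proposition~\ref{good} and Lemma~\ref{supp}(i). In the irregular case, prescribe $\{x\}$, $\{x,y\}$ or, if $a\ge3$, $\{x,u,u'\}$ in Corollary~\ref{irrcor}. All patterns arise in this way, after deleting the top edge where necessary.

Let $V_s(p^a)$ be regular and $|V_s(p)|\equiv j\in\{1,2,3\}$. Each layer has a leave of size $j$ containing any prescribed vertex.

Suppose $a\ge3$. If $j=3$, match all but the top three layers perfectly, so that in effect $a=3$. Arrange the missed vertices in $j$ chains, each having one vertex in every layer. Any three vertices of a chain form a virtual edge, so we may keep any subset of a chain whose size is $\equiv a$. If $aj\equiv0$, keep nothing or $\{x,u,u'\}$. If $aj\equiv2$, keep $\{x,y\}$ or $\{u,u'\}$. If $aj\equiv1$, then $a\ge4$, and we keep $x,u,u'$ and a vertex of layer $a-3$. Deleting three of these gives $X$ or $Y$.

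Suppose $a=2$. If $j=1$, we have $W$ and $XY$. If $j=2$, we have $XW\st$, and deleting a virtual edge gives $Y$. To get $X$, enlarge the top leave to five vertices and delete two virtual edges. If $j=3$, we have $\varnothing$, and it remains to leave one lower and two top vertices, one prescribed in each layer. If $|V_s(p)|\ge6$, enlarge the top leave to six vertices and delete two virtual edges. If $|V_s(p)|=3$, we must cover two lower pairs and one top pair in $F_s(p^2)$. A rescaling of the edge in Lemma~\ref{supp}(iii) covers three of the four lower vertices, and the fourth forms an edge with the top pair.
\end{proof}

\begin{lem}\label{core}
Let $q\ge7$ be a pure prime. Then $V_s(q^b)$ can be partitioned into edges, virtual edges and one set $K$, containing a top vertex $c$, of one of the following kinds.
\begin{enumerate}
\item[(a)] $K=\{c\}$.
\item[(b)] $K$ is an edge.
\item[(b$'$)] $K$ consists of three vertices in distinct layers.
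\item[(c)] $K=E\cup E'$ for two edges that share only a top vertex $c_0$, and $c\in E\setminus E'$.
\item[(c$'$)] $K$ consists of two vertices in distinct layers.
\end{enumerate}
Virtual edges, \textup{(b$'$)} and \textup{(c$'$)} occur only in the regular case.
\end{lem}

\begin{proof}
In the irregular case, Corollary~\ref{irrcor} gives (a), (b) or the leave $\{1,q\}$. The last gives (c) with $E=\{1,q,1+2q\}$, from the progression $-1,q,1+2q$.

In the regular case use $j$ and the chains as above. If $j=3$, we get (b). If $j=1$, we get (a), (b$'$) or (c$'$). Let $j=2$. If $b\equiv0$, we get (b$'$). If $b\equiv1$, only the top layer remains, and it gives (c) because it is good. If $b\equiv2$, two layers remain, and the construction of $X$ for $a=2$ gives (a).
\end{proof}

\section{Lengths with Several Prime Divisors}\label{sec5}

Let $m=m'q^b$ be pure, where $q$ is a prime, $m'>1$ and $\gcd(m',3q)=1$. Write $\zz_m=\zz_{m'}\times\zz_{q^b}$. The vertices $(w,0)$ of $V_s(m)$ form the {\it base} $V_s(m')$. For a vertex $c$ of $V_s(q^b)$, the vertices $(w,c)$ form the {\it fiber} over $c$. It carries a copy of $F_{s'}(m')$, where $\Theta_{s'}$ is the stabilizer of $c$ in $\Theta_s$. We may rescale a matching of a fiber without changing the other fibers.

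Letters now refer to the frame of $m'$. In a fiber, a letter stands for the corresponding pairs $\pm w$, and $z$ stands for the vertex $w=0$. Put $\nu=|V_{s'}(m')|$. If $V_{s'}(m')$ is weakly flexible, then, since $z$ forms an edge with any pair, the fiber has the following leaves:
\begin{equation}\label{list}
\begin{array}{ll}
\nu\equiv1:&\varnothing,\ zX,\ zY,\ XW;\\
\nu\equiv2:&zXY,\ zW,\ X,\ Y,\ U,\ U';\\
\nu\equiv0:&z,\ zXW,\ zXY\st,\ W,\ XU,\ XU',\ XY,\ X\st.
\end{array}
\end{equation}
We join fibers to the base and to one another in three ways.

{\it Linking.} A pair $\pm w$ in any fiber forms an edge with the base vertex $w$, by the progression $(w,c),(w,0),(w,-c)$.

{\it Cancelling.} Suppose that the fibers over an edge of $V_s(q^b)$ carry the same $F_{s'}(m')$. If $c_1,c_2,c_3$ is a progression representing the edge, then $\{(w,c_1),(w,c_2),(w,c_3)\}$ is an edge for each $w$. So a set of vertices missed in all three fibers can be covered. In particular, if the leave of one fiber contains a smaller leave, we can give the smaller one to the other two fibers and cancel it.

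{\it Absorbing.} Let $V_s(q^b)$ be regular, and let $c'$, possibly $0$, have smaller order than $c$. Choose $\lambda\in\Theta_s$ with $(1-\lambda)c=2c'$. Then
$$(w_1,c),\qquad\left(\tfrac12(w_1-\lambda w_2),c'\right),\qquad-\lambda(w_2,c)$$
is a progression whose outer terms lie in the fiber over $c$. Recall that $1+\lambda$ is a unit. So, after rescaling this fiber, a pair $\pm w$ {\it absorbs} any given vertex $(w',c')$ with $w'$ of the order of $w$: the three vertices form an edge. Likewise, if $c'\ne0$, two pairs $\pm w_1,\pm w_2$ absorb any given pair $(\pm w',c')$ with $w'\ne0$ of the order of $w_1+\lambda w_2$. Here the two edges use $\{w_1,-w_2\}$ and $\{-w_1,w_2\}$. Changing the sign of $w_2$ if necessary in (F1), we obtain
\begin{equation}\label{abs}
\begin{array}{c|cccc}
&\text{(F1)}&\text{(F2)}&\text{(F3)}&\text{(F4)}\\ \hline
XY\text{ absorbs a pair}&X&X&X&U\\
W\text{ absorbs a pair}&X&X&Y=U&X
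\end{array}
\end{equation}
where the last entry of the second row requires $\lambda\equiv1\pmod{m'}$.

\begin{prop}\label{step}
Let $m$ be pure, with $3\nmid m$ and $\omega(m)\ge2$, and let $p$ be its least prime divisor. Then every $V_s(m)$ is weakly flexible. It is flexible if $p^2\nmid m$ or $p$ is Wieferich.
\end{prop}

\begin{proof}
We use induction on $\omega(m)$, starting from Proposition~\ref{one}, and leave an exceptional base or fiber to the end. Let $q$ be the largest prime divisor of $m$, so that $q\nmid\varphi(m')$. The stabilizers of the nonzero $c$ differ only in their $q$-parts, so all fibers carry the same $F_{s'}(m')$. In absorbing, we may replace $\lambda$ by its $q$-part and so assume $\lambda\equiv1\pmod{m'}$. Hence pairs can also be cancelled along virtual edges. Each row of \eqref{list} contains a leave without $z$. By Lemma~\ref{core}, we can therefore cover all fibers except those over $K$.

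Mark the letters for $m$ with a tilde. Then $\tilde X$ is the vertex $z$ of a top fiber, and $\tilde Y$ is a base vertex $X$. Also $\tilde W$ is a pair $X$ in a top fiber, which we denote by $P$ when it is to be left. We split each required pattern into a part $S$ in the fibers and a part $S'$ in the base:
$$\begin{array}{c|cccccccc}
&\varnothing&\tilde Y&\tilde X&\tilde X\tilde Y&\tilde X\tilde Y\st&\tilde W&\tilde X\tilde W&\tilde X\tilde W\st\\ \hline
S&\varnothing&\varnothing&z&z&z&P&zP&zP\\
S'&\varnothing&X&\varnothing&X&X\st&\varnothing&\varnothing&\st
\end{array}$$

We will cover the fibers except for $S$ and a set $\Lambda$ of pairs, whose pattern is $\varnothing$, $Y$ or $W$. For $S=zP$ we also allow $X$ and $XY$, and for $S=P$ we also allow $XW$. Counting vertices shows that the pattern $S'\Lambda$ has size $\equiv|V_s(m')|$. So the base has a weak leave of this pattern, and linking $\Lambda$ to it leaves exactly $S\cup S'$. The result is a weak leave, and it is a leave if the one in the base is. With one exception, treated separately, fibers that are joined together supply at most one of the letters $X,Y,U,U',W$ to $\Lambda$, so they can be rescaled to fit the base. For $S=zP$, we put $z$ and $P$ in the same fiber, so that they rescale to $\{\tilde x,\tilde u,\tilde u'\}$.

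{\it Case 1: $\nu\equiv1$, or $K$ is of kind \textup{(a)}.} If $\nu\equiv1$, all fibers have perfect matchings. So in both situations only the fiber over $c$ remains. Give it the following leave.
$$\begin{array}{c|cccc}
S&\varnothing&z&P&zP\\ \hline
\nu\equiv1&\varnothing&zY&XW&zX\\
\nu\equiv2&Y&zW&X&zXY\\
\nu\equiv0&W&z&XY&zXW
\end{array}$$

{\it Case 2: $\nu\not\equiv1$ and $K$ is of kind \textup{(b)} or \textup{(b$'$)}.} For $S=\varnothing$, cancel everything. For $S=z$, give $c$ the leave $zXY$ or $zXY\st$ and cancel $X$ or $X\st$; then $\Lambda=Y$. For $S=zP$, give $c$ the leave $zXY$ or $zXW$ and cancel $Y$ or $W$; then $\Lambda=\varnothing$.

For $S=P$ we obtain $\Lambda=W$. If $\nu\equiv2$, give $c$ the leave $X$ and the other fibers $U$ and $U'$. If $\nu\equiv0$ in (b), give $c$ the leave $zXW$ and cancel $z$. If $\nu\equiv0$ in (b$'$), give $c$ the leave $XU$ and the lowest fiber $XU'$. By \eqref{abs}, the middle fiber can absorb the pair $X$ of the lowest one.

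{\it Case 3: $\nu\not\equiv1$ and $K$ is of kind \textup{(c)} or \textup{(c$'$)}.} In (c) we may cover the fibers over $E'$ by cancelling. Then, in either kind, $c$ and one other fiber remain. This settles four subcases.
$$\begin{array}{cc|ccc}
\nu\bmod 3&S&\text{leave over }c&\text{other leave}&\Lambda\\ \hline
2&\varnothing&U&U'&W\\
2&P&X&Y&Y\\
2&zP&zXY&X&XY\\
0&z&z&W&W
\end{array}$$
For the other four subcases in (c), we cancel along both $E$ and $E'$.
\begin{itemize}
\item $\nu\equiv2$, $S=z$. Give $c_0$ the leave $zXY$. Cancel $X$ along $E$ and $Y$ along $E'$. Then $\Lambda=\varnothing$.
\item $\nu\equiv0$, $S=\varnothing$. Give $c_0$ the leave $zXY\st$. Cancel $X\st$ along $E$ and $z$ along $E'$. Then $\Lambda=Y$.
\item $\nu\equiv0$, $S=P$. Give $c_0$ the leave $zXW$. Cancel $W$ along $E$ and $z$ along $E'$. Then $\Lambda=\varnothing$.
\item $\nu\equiv0$, $S=zP$. Do the same, but give $c$ the leave $zXW$ instead of $W$. Now $S$ lies over $c$ and $\Lambda=X$ lies over $c_0$.
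\end{itemize}
In (c$'$) we use \eqref{abs} instead.
\begin{itemize}
\item $\nu\equiv2$, $S=z$. Give $c$ the leave $zW$. Give the lower fiber whichever of $X,Y$ is absorbed by $W$. Then $\Lambda=\varnothing$.
\item $\nu\equiv0$, $S=\varnothing$. Give the lower fiber $XY$, and let the fiber over $c$ absorb its $X$. Then $\Lambda=Y$.
\item $\nu\equiv0$, $S=zP$. Give $c$ the leave $zXW$ and the lower fiber $XY$. Then $W$ absorbs one of the two lower pairs, and the other is $\Lambda$.
\item $\nu\equiv0$, $S=P$. Here $\Lambda=XW$. For (F1) and (F2), where $U=X$, give $c$ the leave $XU$ and the lower fiber $W$. For (F3) and (F4) we have the exception announced above. The base misses exactly $\{x,u,u'\}$, and we give $c$ the leave $\pm\{x,u\}$ and the lower fiber $\pm\{x,u'\}$.
\end{itemize}

Finally let $m'=p$. If $V_{s'}(p)$ is exceptional, then so is the base, and $|V_s(m)|\equiv1$. The missing fiber leave $XW$ was used only for $\tilde W$, which is then not required. If the base is exceptional, its missing pattern $XW\st$ was used only for $\tilde X\tilde Y\st$ with $\Lambda=W$. This occurs in Case~1 with $\nu\equiv2$ and in Case~3 with $\nu\equiv0$. We then leave $X$ in the base and link nothing. In the fibers we leave $z$ and one more vertex, using Lemma~\ref{supp}(ii) in Case~1 and the leave $z$ in both remaining fibers in Case~3.
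\end{proof}

It remains to allow an arbitrary power of the least prime divisor.

\begin{proof}[Proof of Theorem~\ref{match}]
The cases $m=1,3$ are trivial. By Propositions~\ref{good}, \ref{one} and \ref{step}, we may assume $m=m'p^a$, where $p$ is the least prime divisor of $m$, $p\nmid m'$, $m'>1$ and $p$ is non-Wieferich. We use the fibers over the regular hypergraph $V_1(p^a)$. By Propositions~\ref{one} and \ref{step} they have the leaves \eqref{list}, except perhaps $XW$ for $\nu\equiv1$, which we will not use.

Call a vertex $(w,c)$ {\it special} if $w$ has the order of $x$ or $u$. A {\it couple} is a pair $U$ in a fiber, or a pair $X$ in a fiber if $m'$ is a prime power, or a set $W$ in the base if $m'$ is not. Both vertices of a couple are special. Let $T_i$ be the union of the fibers over layer $i$. Let $\Omega_i$ be the union of the base and $T_1,\ldots,T_i$, without the vertex of order $3$. We show by induction that $\Omega_i$ has the following leaves, which for $i=a$ proves the theorem.
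\begin{itemize}
\item If $|\Omega_i|\equiv1$: a special vertex.
\item If $|\Omega_i|\equiv2$: a couple.
\item If $|\Omega_i|\equiv0$: the empty set, and also a couple together with a special vertex.
\end{itemize}

Let $i=1$. If $p>3$, then $\Omega_1=V_1(pm')$ is flexible by Proposition~\ref{step}, and its patterns $X$, $W$, $\varnothing$, $XW$ are of the required form. If $p=3$, the fiber is $F_1(m')$. Linking every pair gives a perfect matching, and we may leave the edge through $(u,0)$.

Let $i\ge2$ and $\ell=|V_1(p)|$, so that $|T_i|=\ell(1+2\nu)$. Layer $i$ is good. Cancelling along its matching shows that $T_i$ has a perfect matching if $|T_i|\equiv0$, and then we are done. Otherwise one or two fibers remain, according as $\ell\equiv1$ or $2$.

Suppose $|T_i|\equiv2$. Then $T_i$ can leave a single pair, of either type $X$ or $U$. If $\ell\equiv1$ and $\nu\equiv2$, this is \eqref{list}. If $\ell\equiv2$ and $\nu\equiv0$, take edges $E,E'$ of layer $i$ as in Lemma~\ref{core}(c), give their common vertex the leave $zXW$, and cancel $z$ along $E'$ and $W$ or $XU'$ along $E$. Thus $T_i$ can leave a couple, or absorb any special vertex of $\Omega_{i-1}$ and leave nothing. Use the first option with the empty leave if $|\Omega_{i-1}|\equiv0$, the second if $|\Omega_{i-1}|\equiv2$, and each in turn if $|\Omega_{i-1}|\equiv1$.

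Suppose $|T_i|\equiv1$. Then $T_i$ can absorb any special vertex of $\Omega_{i-1}$ and leave a couple, or absorb any couple and leave nothing. If $\ell\equiv\nu\equiv2$, this holds because the two remaining fibers independently leave $X$ or $U$. Let $\ell\equiv1$ and $\nu\equiv0$. For the first option use the leave $XU$, except that in (F4) a vertex of type $U$ is absorbed by one pair of the leave $W$. For the second use \eqref{abs}, whose last entry is not needed, or link $W$ if the couple lies in the base. Use the first option if $|\Omega_{i-1}|\equiv1$, the second if $|\Omega_{i-1}|\equiv0$, and each in turn if $|\Omega_{i-1}|\equiv2$. This completes the induction.
\end{proof}

\section{Concluding Remark}

Theorem~\ref{thmA} shows that the upper bound in \eqref{bound} can fail for only two reasons. The divisors $n_1$ and $n_2$ contribute separately, and so do the layers of $n_i$ when it is a power of a non-Wieferich prime. For instance, it gives $M(161)=39$, $M(825)=206$ and $M(5929)=1480$, in agreement with \cite{HWST}.

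We have not proved the conjecture of Ma, Zhao and Shen in full. The element $x$ of Lemma~\ref{cyc} need not be known to generate $\zz_p^\times/L$, since Lemma~\ref{ext} lets us pass to $\langle L,x\rangle$ and repeat. Theorem~\ref{thmB} provides a generator for some primes well below $\ell^2$, for example when $\ell=q^2$ with $q\ge53$ prime and $p-1>864\,\ell^{3/2}$. The general conjecture remains open, but the size of optimal codes of weight $3$ no longer depends on it.

\begin{thebibliography}{99}

\bibitem{BHKM} K. Betsumiya, M. Hirasaka, T. Komatsu and A. Munemasa, Upper bounds on cyclotomic numbers, {\it Linear Algebra Appl.} 438 (2013), 111--120.

\bibitem{CZ} P. Corvaja and U. Zannier, Greatest common divisors of $u-1$, $v-1$ in positive characteristic and rational points on curves over finite fields, {\it J. Eur. Math. Soc.} 15 (2013), 1927--1942.

\bibitem{FLM} H.-L. Fu, Y.-H. Lin and M. Mishima, Optimal conflict-avoiding codes of even length and weight 3, {\it IEEE Trans. Inform. Theory} 56 (2010), 5747--5756.

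\bibitem{FLS} H.-L. Fu, Y.-H. Lo and K. W. Shum, Optimal conflict-avoiding codes of odd length and weight three, {\it Des. Codes Cryptogr.} 72 (2014), 289--309.

\bibitem{Gau} C. F. Gauss, {\it Disquisitiones Arithmeticae}, 1801.

\bibitem{HWST} M. Han, L. Wang, X. Shan and Z. Tian, An optimality criterion for equi-difference conflict-avoiding codes of odd length and weight three, arXiv:2612.44436.

\bibitem{HLS1} L.-C. Hsia, H.-C. Li and W.-L. Sun, Conflict-avoiding codes of prime lengths and cyclotomic numbers, {\it IEEE Trans. Inform. Theory} 70 (2024), 6834--6841.

\bibitem{HLS2} L.-C. Hsia, H.-C. Li and W.-L. Sun, Certain diagonal equations and conflict-avoiding codes of prime lengths, arXiv:2302.00920.

\bibitem{JMJTT} M. Jimbo, M. Mishima, S. Janiszewski, A. Y. Teymorian and V. D. Tonchev, On conflict-avoiding codes of length $n=4m$ for three active users, {\it IEEE Trans. Inform. Theory} 53 (2007), 2732--2742.

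\bibitem{LT} V. I. Levenshtein and V. D. Tonchev, Optimal conflict-avoiding codes for three active users, {\it Proc. IEEE Int. Symp. Inform. Theory} (2005), 535--537.

\bibitem{MZS} W. Ma, C. Zhao and D. Shen, New optimal constructions of conflict-avoiding codes of odd length and weight 3, {\it Des. Codes Cryptogr.} 73 (2014), 791--804.

\bibitem{MFU} M. Mishima, H.-L. Fu and S. Uruno, Optimal conflict-avoiding codes of length $n\equiv0\pmod{16}$ and weight 3, {\it Des. Codes Cryptogr.} 52 (2009), 275--291.

\end{thebibliography}

\end{document}
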